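\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\HS}{\mathscr{H}}
\newcommand{\Res}{\mathscr{R}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{_{\varepsilon}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ceq}{\coloneqq}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
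\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal operator estimates for Steklov problems]{Optimal operator estimates for Steklov problems in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Steklov problem in an open subset of $\mathbb{R}^n$ perforated by many small holes whose surface measure approximates a weight $Q$. Khrabustovskyi and Taskinen \texttt{[arXiv:2603.25094]} compared its resolvent and its spectrum with those of $-\Delta u=\lambda Qu$, with the error $\kappa+(d\zeta)^{1/2}$. Here $\kappa$ is the error in the surface density, $d$ is the size of the holes, $\zeta=|\ln d|$ for $n=2$, and $\zeta=1$ otherwise. We show that the two resolvents are unitarily equivalent up to the smaller error $\kappa+e+d\zeta$, where $e=O(d^{1-1/n})$ is the distance of the holes from the barycenters of their cells. Each of the three terms is optimal. This follows from an estimate for arbitrary open sets and holes of arbitrary shape, with a constant depending only on $n$. For the usual identification by restriction we give a criterion for norm resolvent convergence and, for holes of comparable sizes, the exact order of the error.
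\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

Boundary value problems in domains with many small holes have been studied since the work of V.\,O.~Marchenko and E.\,Ya.~Khruslov in the 1960s; see \cite{MK06,CM82}. The present paper deals with the Steklov problem
\begin{equation}\label{Steklov}
\Delta u=0\ \text{ in }\Omega\e,\qquad \frac{\partial u}{\partial\nu}=\lambda u\ \text{ on }\partial D_i,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\e$ is what remains of a fixed open set $\Omega\subset\R^n$ after the holes $D_i$ are removed.

The homogenization of \eqref{Steklov} was initiated by M.~Vanninathan \cite{Va81}, for holes as large as their spacing. A.~Girouard, A.~Henrot and J.~Lagac\'e \cite{GHL21} considered smaller holes, whose total surface area stays of order one. They found the limit equation
\begin{equation}\label{hom}
-\Delta u=\lambda Qu\quad\text{in }\Omega,
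\end{equation}
where $Q$ is the limiting density of the surface measure. Extensions to manifolds, with applications to isoperimetric problems, were given in \cite{GL21,GKL21}.

Three quantitative results in this regime are close to ours. M.~Karpukhin and D.~Stern \cite{KS24} obtained the rate $N^{-1}\ln N$ for the maximal first Steklov eigenvalue of a surface with $N$ holes, and proved its sharpness for several topologies. A.~Khrabustovskyi and J.~Taskinen \cite{KT26} compared the resolvents $\Res\e$ and $\Res$ of \eqref{Steklov} and \eqref{hom}, whose eigenvalues are the numbers $(1+\lambda)^{-1}$. They proved that
\begin{equation}\label{KT}
\|\Res\e\J\e-\J\e\Res\|+\dist_H(\sigma(\Res\e),\sigma(\Res))\le C\big(\kappa\e+(d\e\zeta\e)^{1/2}\big).
\end{equation}
Here $\J\e$ is the restriction to $\Omega\e$, $\dist_H$ is the Hausdorff distance, and $d\e$ is the largest radius of a hole. Further, $\zeta\e=|\ln d\e|$ for $n=2$ and $\zeta\e=1$ for $n\ge3$, and $\kappa\e$ is an $L^p$-distance between $Q$ and the cellwise density of the surface measure. In \cite{KT26} the domain may be unbounded, its boundary is of class $C^2$, and the shapes of the holes obey four uniformity conditions. Later Z.~Huang and R.~Venkatraman \cite{HV26} proved the optimal rate $d\e\zeta\e$ for each \emph{fixed} eigenvalue and computed the leading corrections. They work on a closed manifold with a smooth weight. Their holes are balls centered at the generators of a Voronoi tessellation, with exact balance of mass in each cell, and their constants depend on the eigenvalue.

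Our goal is to find the true order of the error for the whole operator, and to see which geometric assumptions are needed.

The first result, Theorem~\ref{th1}, provides a \emph{unitary} operator $\U\e$ such that
\begin{equation}\label{intro:1}
\|\Res\e\U\e-\U\e\Res\|\le C\delta\e,\qquad \|(\U\e-\J\e)\Res^{1/2}\|\le C\delta\e^{1/2}.
\end{equation}
The constant depends only on $n$. The set $\Omega$ is arbitrary, and the shapes of the holes enter $\delta\e$ only through their sizes, their areas and one local Steklov eigenvalue. By \eqref{intro:1}, the spectra, the essential spectra and all eigenvalues counted with multiplicity are $C\delta\e$-close.

The second result, Theorem~\ref{th2}, makes $\delta\e$ explicit. Under the assumptions of \cite{KT26},
\begin{equation}\label{intro:2}
\delta\e\le C(\kappa\e+e\e+d\e\zeta\e)\le C_1(\kappa\e+d\e^{1-1/n}),
\end{equation}
where $e\e$ is the largest distance from the center of a hole to the barycenter of its cell. Thus the geometric term in \eqref{KT} can always be improved, and for centered holes it is squared. In the Euclidean version of the geometry of \cite{HV26} we get $\delta\e\le Cd\e\zeta\e$. This is their rate, now uniform over the whole spectrum, for non-spherical holes and unbounded domains. We do not treat manifolds or higher-order expansions.

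The remaining results show that these bounds are optimal. Each term in \eqref{intro:2} is attained by the Hausdorff distance (Theorem~\ref{th4}). If one keeps the operator $\J\e$, then $\kappa\e$ should be replaced by a weaker multiplier norm, and for holes of comparable sizes the resulting estimate is two-sided (Theorem~\ref{th3}). For example, let $\Omega$ be a ball in $\R^3$ with one centered spherical hole in each cube of the $\eps$-grid that it contains. Then \eqref{KT} gives $O(\eps^{2/3})$ for both quantities, while their exact orders are $\eps^{3/4}$ and $\eps^{3/2}$.

To prove \eqref{intro:1} we construct an invertible operator $T$ with $TT^*=\Res\e+O(\delta\e)$ and $T^*T=\Res+O(\delta\e)$, and take its polar decomposition. Several ingredients have predecessors. Multiplicative correctors go back to \cite{CM82}. A global potential of the discrepancy of the measures, with an $L^\infty$ bound, is the main tool of \cite{HV26}. Logarithmic test functions are used for lower bounds in \cite{KS24}. D.\,I.~Borisov \cite{Bo23} showed that, for perturbed coefficients in a fixed domain, norm resolvent convergence is equivalent to convergence in multiplier norms. For the comparison of operators in different spaces through their unitary orbits, see O.~Post and S.~Zimmer \cite{PZ24}.

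Section~\ref{sec2} describes the setting and the results. Auxiliary estimates are collected in Section~\ref{sec3}, and the results are proved in Section~\ref{sec4}.

\section{Problem setting\label{sec2}}

\subsection{Geometry}

Let $\Omega\subset\R^n$, $n\ge2$, be a non-empty open set, and let $\eps$ run through a sequence tending to zero. We write $\B(r,x)$ for the open ball with radius $r$ and center $x$. Objects indexed by $i$ depend also on $\eps$, which we do not indicate.

For each $\eps$ we are given a non-empty family of pairwise disjoint balls $R_i=\B(r_i,x_i)\subset\Omega$ with $r_i\le1/2$, locally finite in $\Omega$. Each ball contains a hole $D_i$. This is a non-empty open set with Lipschitz boundary such that $\R^n\setminus\overline{D_i}$ is connected and
\[
D_i\subset B_i\ceq\B(d_i,x_i),\qquad 2d_i\le r_i .
\]
The Lipschitz character need not be uniform. We put
\[
\Omega\e\ceq\Omega\setminus\bigcup_i\overline{D_i},\quad G_i\ceq R_i\setminus\overline{D_i},\quad s_i\ceq\area(\partial D_i),\quad r\e\ceq\sup_ir_i,\quad d\e\ceq\sup_id_i .
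\]

\subsection{The operators $\Res\e$ and $\Res$}

Let $Q\ge0$ be a measurable function on $\Omega$. Consider the forms
\begin{align*}
\fa[u,v]&\ceq\int_\Omega\nabla u\cdot\nabla\overline v\dd x,&\fm[u,v]&\ceq\int_\Omega Qu\overline v\dd x,\\
\fa\e[u,v]&\ceq\int_{\Omega\e}\nabla u\cdot\nabla\overline v\dd x,&\fm\e[u,v]&\ceq\sum_i\int_{\partial D_i}u\overline v\dd s,
\end{align*}
and write $\fa[u]=\fa[u,u]$, etc. Let $\HS$ be the space $H^1_0(\Omega)$ with the scalar product $\fa+\fm$. We assume that its norm is equivalent to the $H^1$-norm, and that $\fm\e$ is bounded on $\HS$ for each fixed $\eps$. Let $\J\e$ be the restriction to $\Omega\e$, and let $\HS\e$ be the completion of $\J\e\HS$ with respect to the scalar product $\fa\e+\fm\e$. As in \cite{KT26}, the resolvents are defined by
\[
(\Res\e f,v)_{\HS\e}=\fm\e[f,v],\quad f,v\in\HS\e;\qquad (\Res f,v)_\HS=\fm[f,v],\quad f,v\in\HS .
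\]
They are self-adjoint, with spectra in $[0,1]$. We denote their max-min values by $\mu_{1,\eps}\ge\mu_{2,\eps}\ge\dots$ and $\mu_1\ge\mu_2\ge\dots$. In the compact case $\mu_{k,\eps}=(1+\lambda_{k,\eps})^{-1}$ and $\mu_k=(1+\lambda_k)^{-1}$, where $\lambda_{k,\eps}$ and $\lambda_k$ are the eigenvalues of \eqref{Steklov} and of the Dirichlet problem for \eqref{hom}.

\subsection{The error parameters}

We introduce the piecewise constant functions
\[
W\e\ceq\sum_i\frac{s_i}{\vol(R_i)}\one_{R_i},\qquad
\theta\e\ceq\sum_i\Big(\frac{d_i}{r_i}\Big)^n\one_{R_i},\qquad
\tau\e\ceq\sum_i\frac{d_is_i}{\vol(R_i)}\one_{R_i}.
\]
The multiplier norm of a real distribution $F$ on $\Omega$ is
\[
\|F\|_\MM\ceq\sup\big\{|\langle F,|u|^2\rangle|:\ u\in C_c^\infty(\Omega),\ \|u\|_\HS=1\big\}.
\]
The error consists of three parts.

\subsubsection*{Shapes} Let $Z_i\ceq\{z\in H^1(G_i):\ z=0\text{ on }\partial R_i\}$ and
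\begin{equation}\label{omega}
\omega_i\ceq\sup_{0\ne z\in Z_i}\frac{\|z\|^2_{L^2(\partial D_i)}}{\|\nabla z\|^2_{L^2(G_i)}},\qquad\omega\e\ceq\sup_i\omega_i .
\end{equation}
Thus $\omega_i^{-1}$ is the first Steklov--Dirichlet eigenvalue of $G_i$.

\subsubsection*{Distribution} Taking the infimum over real $\phi\in L^\infty(\Omega)\cap H^1_{\rm loc}(\Omega)$, we put
\[
\eta\e\ceq\inf_\phi\big(\|\phi\|_{L^\infty(\Omega)}+\|W\e-Q+\Delta\phi\|_\MM\big)\ \le\ \|W\e-Q\|_\MM .
\]

\subsubsection*{Sizes} Regarding $\theta\e$ and $\tau\e$ as multiplication operators, we put
\[
\vartheta\e\ceq\|\theta\e^{1/2}\nabla\Res^{1/2}\|^2_{\HS\to L^2(\Omega)}+\|\tau\e\|_{\HS\to L^2(\Omega)}\ \le\ \sup\theta\e+C\sup\tau\e .
\]

Finally, $\delta\e\ceq\omega\e+\eta\e+\vartheta\e$.

\subsection{Regular perforations}\label{subsec:reg}

The assumptions of this subsection are needed only for explicit rates. Let $p=n/2$ if $n\ge3$, and fix any $p>1$ if $n=2$. We extend functions by zero outside $\Omega$ and put $\|F\|_{[q]}\ceq\sup_{k\in\Z^n}\|F\|_{L^q(k+[0,1]^n)}$. The H\"older and Sobolev inequalities on unit cubes give, for $u\in H^1(\R^n)$,
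\begin{equation}\label{Sob}
\int|F||u|^2\dd x\le C\|F\|_{[p]}\|u\|_{H^1}^2,\qquad\|Fu\|_{L^2}\le C\|F\|_{[2p]}\|u\|_{H^1}.
\end{equation}
Let $\zeta_i=\zeta\e=1$ if $n\ge3$, and $\zeta_i=|\ln d_i|$, $\zeta\e=|\ln d\e|$ if $n=2$. Then $\sup_id_i\zeta_i=d\e\zeta\e$.

Suppose that we are given pairwise disjoint open convex cells $\Gamma_i\subset\Omega$ with barycenters $y_i$, and let
\[
Q_i\ceq s_i/\vol(\Gamma_i),\qquad Q\e\ceq\sum_iQ_i\one_{\Gamma_i}.
\]
We call the perforation \emph{regular} if, with constants independent of $\eps$ and $i$,
\begin{gather}
R_i\subset\Gamma_i\subset\B(C_\Gamma r_i,x_i),\qquad r\e\to0,\label{reg1}\\
C^{-1}d_i^{n-1}\le s_i\le Cd_i^{n-1},\qquad\omega_i\le Cd_i\zeta_i,\label{reg2}\\
Q_i\ge C^{-1},\qquad\|Q\e\|_{[p]}\le C,\qquad\|Q\|_{[2p]}<\infty,\label{reg3}
\end{gather}
and at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $Q\e\le C$ (the set $\Omega$ being arbitrary);
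\item[(b)] $\partial\Omega$ is uniformly regular of class $C^2$.
\end{itemize}
The perforations considered in \cite{KT26} are regular and satisfy (b); see Subsection~\ref{subsec:shape}. We put
\[
\kappa\e\ceq\|Q\e-Q\|_{[p]},\qquad\widehat\kappa\e\ceq\|Q\e-Q\|_\MM,\qquad e\e\ceq\sup_i|x_i-y_i|.
\]
It follows from \eqref{Sob}--\eqref{reg3} that
\begin{equation}\label{compare}
\widehat\kappa\e\le C\kappa\e,\qquad e\e\le Cr\e\le C_1d\e^{1-1/n}.
\end{equation}

\subsection{Main results}

By $C,c,C_1,\dots$ we denote positive constants independent of $\eps$, $i$ and $k$. We write $a\asymp b$ if $cb\le a\le Cb$. The first theorem and its corollary do not require regularity.

\begin{theorem}\label{th1}
There are $\delta_0,C>0$, depending only on $n$, with the following properties.
\begin{itemize}
\item[(i)] If $\delta\e\le\delta_0$, then there is a unitary operator $\U\e:\HS\to\HS\e$ such that
\[
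\|\Res\e\U\e-\U\e\Res\|\le C\delta\e,\qquad\|(\U\e-\J\e)\Res^{1/2}\|\le C\delta\e^{1/2}.
\]
\item[(ii)] If $\|W\e-Q\|_\MM+\omega\e\le\delta_0$, then
\[
\|\Res\e\J\e-\J\e\Res\|\le C\big(\|W\e-Q\|_\MM+\omega\e^{1/2}+\|\theta\e^{1/2}\nabla\Res\|_{\HS\to L^2(\Omega)}\big).
\]
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
With a constant depending only on $n$,
\[
\dist_H(\sigma(\Res\e),\sigma(\Res))+\dist_H(\sigma_{\rm ess}(\Res\e),\sigma_{\rm ess}(\Res))+\sup_{k\in\N}|\mu_{k,\eps}-\mu_k|\le C\delta\e .
\]
In the compact case, $|\lambda_{k,\eps}-\lambda_k|\le2C\delta\e(1+\lambda_k)^2$ whenever $2C\delta\e(1+\lambda_k)\le1$.
\end{corollary}

Indeed, each of the three terms on the left is at most $\|\U\e^*\Res\e\U\e-\Res\|$ if $\delta\e\le\delta_0$, and at most $1$ in any case.

\begin{theorem}\label{th2}
Let the perforation be regular.
\begin{itemize}
\item[(i)] In case {\rm(a)}, $\delta\e\le C(\widehat\kappa\e+e\e+d\e\zeta\e)$.
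\item[(ii)] In case {\rm(b)}, $\delta\e\le C(\kappa\e+e\e+d\e\zeta\e)\le C_1(\kappa\e+d\e^{1-1/n})$.
\item[(iii)] Let $\Omega$ be $\R^n$ or a uniformly Lipschitz domain, and let $Q$ be bounded and Lipschitz on $\Omega$. Let $\mathcal P\e\subset\R^n$ be a locally finite set with $\dist(\cdot,\mathcal P\e)\le Cr\e$, and let $\Gamma_i$ be all its Voronoi cells contained in $\Omega$. If $x_i\in\mathcal P\e$ and $s_i=\int_{\Gamma_i}Q\dd x$, then $\delta\e\le Cd\e\zeta\e$.
\end{itemize}
\end{theorem}

We turn to lower bounds. We say that the holes have \emph{comparable sizes} if there is a fixed ball $K$, $\overline K\subset\Omega$, such that for small $\eps$
\begin{equation}\label{unif}
K\subset\bigcup_i\overline{\Gamma_i},\qquad d_i\ge cd\e\ \text{ whenever }\Gamma_i\subset K .
\end{equation}

\begin{theorem}\label{th3}
Let the perforation be regular, and let $E\e\ceq\|\Res\e\J\e-\J\e\Res\|$. Then
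\begin{equation}\label{th3:1}
c\,\widehat\kappa\e-C(d\e\zeta\e)^{1/2}\le E\e\le C\big(\widehat\kappa\e+(d\e\zeta\e)^{1/2}\big).
\end{equation}
In particular, $E\e\to0$ if and only if $\widehat\kappa\e\to0$. If \eqref{unif} holds, then for small $\eps$
\begin{equation}\label{th3:2}
E\e\asymp\widehat\kappa\e+(d\e\zeta\e)^{1/2}.
\end{equation}
If, in addition, $\Omega$ is bounded, then for small $\eps$ every unitary $\U:\HS\to\HS\e$ satisfies
\begin{equation}\label{th3:3}
\|\Res\e\U-\U\Res\|\ge\sup_k|\mu_{k,\eps}-\mu_k|\ge c\,d\e\zeta\e .
\end{equation}
\end{theorem}

\begin{remark}
If $\Omega$ is bounded and (a) holds, then by the Rellich theorem $\widehat\kappa\e\to0$ means that $Q\e\to Q$ weakly-$*$ in $L^\infty(\Omega)$. So strong convergence of the densities is not needed.
\end{remark}

The next example shows that no term in Theorem~\ref{th2} can be improved, even for the Hausdorff distance. Let $\Omega$ be a bounded smooth domain, let $Q=1$, and let $u>0$ be the first Dirichlet eigenfunction. Put $\xi\ceq\nabla(u^2)/(4\max|\nabla(u^2)|)$. As cells we take all open cubes of the grid $\eps\Z^n$ contained in $\Omega$, possibly together with finitely many smaller disjoint cubes in the rest of $\Omega$. Let $l_i$ be the side of $\Gamma_i$. Given $\alpha\e,t\e\in[0,1]$, we take $r_i=l_i/4$ and spherical holes $D_i=B_i$ with
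\begin{equation}\label{example}
s_i=(1+\alpha\e)l_i^n,\qquad x_i=y_i+t\e l_i\xi(y_i).
\end{equation}

\begin{theorem}\label{th4}
For the holes \eqref{example} and small $\eps$,
\[
\dist_H(\sigma(\Res\e),\sigma(\Res))\asymp\mu_{1,\eps}-\mu_1\asymp\alpha\e+t\e\eps+d\e\zeta\e,\qquad d\e\asymp\eps^{n/(n-1)}.
\]
\end{theorem}

In this example $e\e\asymp t\e\eps$, and the smaller cubes can be chosen so that $\kappa\e\le\alpha\e+\eps^2$. If $\alpha\e\to0$, all assumptions of \cite{KT26} hold. The Hausdorff distance is then of order $\kappa\e+e\e+d\e\zeta\e$, which for $t\e=1$ is the order of $\kappa\e+d\e^{1-1/n}$.

\subsection{Remarks on the shapes of the holes}\label{subsec:shape}

$(i)$ Let us check that the perforations of \cite{KT26} are regular. We take for $B_i$ the smallest ball containing $D_i$, and for $r_i$ the number denoted there by $C_{\rm sec}r_{i,\eps}$. Then \eqref{reg1}, \eqref{reg3} and (b) follow directly from the hypotheses of \cite{KT26}. The uniform trace inequality assumed there reads
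\begin{equation}\label{trace}
\|z\|^2_{L^2(\partial D_i)}\le C\big(d_i^{-1}\|z\|^2_{L^2(D_i)}+d_i\|\nabla z\|^2_{L^2(D_i)}\big).
\end{equation}
With $z=1$ it gives the upper bound for $s_i$. The lower bound follows from the inner ball condition and the isoperimetric inequality. By the other two shape conditions, the harmonic extension into $D_i$ increases the Dirichlet integral at most by a constant factor \cite[Section~3]{KT26}. Hence our space $\HS\e$ is that of \cite{KT26}, and it suffices to estimate the trace of $z\in H_0^1(R_i)$. Integration along radii gives
\[
\|z\|^2_{L^2(\partial\B(t,x_i))}\le t^{n-1}\int_t^{r_i}\rho^{1-n}\dd\rho\;\|\nabla z\|^2_{L^2(R_i)}.
\]
So $\|z\|^2_{L^2(B_i)}\le Cd_i^2\zeta_i\|\nabla z\|^2_{L^2(R_i)}$, and \eqref{trace} yields $\omega_i\le Cd_i\zeta_i$.

\smallskip
$(ii)$ The condition $\omega\e\to0$, which replaces the shape assumptions, is also necessary.

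\begin{proposition}\label{prop}
Let $\Omega$ be bounded, $0\not\equiv Q\in L^{2p}(\Omega)$, and $r\e+\eta\e+\vartheta\e\to0$. Then $\mu_{k,\eps}\to\mu_k$ for every $k$ if and only if $\omega\e\to0$.
\end{proposition}

For instance, let $n=2$ and consider the split rings
\[
D_i=x_i+\{x:\ d\e/2<|x|<d\e,\ |\arg x|>\beta\e\},\qquad0<\beta\e\le\pi/2 .
\]
It is shown in \cite{KT26} that they violate the assumptions of that paper if $\beta\e\to0$. We claim that $cd\e/\beta\e\le\omega\e\le Cd\e(\zeta\e+1/\beta\e)$. For the lower bound, take $z=1$ in the inner disc, $z$ linear in $|x-x_i|$ in the channel, and $z=0$ outside. For the upper bound, rescale the outer radius to $1$ and let $\|\nabla z\|_{L^2}=1$. On each of the two circles, $z$ differs from its mean by $O(1)$ in $L^2$, and on the outer circle the mean is $O(\zeta\e^{1/2})$. Integration along radii gives $\int|z|^2\le C(1+\beta\e\zeta\e)$ on every circular cross-section of the channel. This bounds the squared mean on the inner circle by $C(\zeta\e+1/\beta\e)$. Integration in the angle gives the same bound for $\int|z|^2$ on the walls of the channel.

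Now place such rings, with $s_i=\eps^2$ and $r_i=\eps/2$, at the centers of the $\eps$-grid squares in a bounded smooth domain, and let $Q=1$. Then $\eta\e+\vartheta\e\to0$. So the eigenvalues converge to those of \eqref{hom} exactly when $\eps^2/\beta\e\to0$.

\section{Auxiliary estimates\label{sec3}}

We abbreviate $\|\cdot\|_S=\|\cdot\|_{L^2(S)}$ and put $\fw[u,v]\ceq\int_\Omega W\e u\overline v\dd x$. In Lemmas~\ref{lemma1}--\ref{lemma3} the constants depend only on $n$.

Given $u\in\HS$, we write
\[
u=h_i+w_i\ \text{ in }R_i,\qquad\Delta h_i=0,\quad w_i\in H^1_0(R_i),\qquad c_i\ceq h_i(x_i).
\]
This decomposition is orthogonal for the Dirichlet integral. The map $\Pi u\ceq\sum_iw_i$ is bounded in $\HS$, and $\fa[\Pi u]=\fa[u,\Pi u]$. Let $\widehat h_i$ minimize the Dirichlet integral over $G_i$ in the class $h_i+Z_i$, so that $\nabla\widehat h_i\perp\nabla Z_i$ in $L^2(G_i)$.

\begin{lemma}\label{lemma1}
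One has the estimates
\begin{gather}
s_i\le C\omega_ir_i^{n-2},\label{l1:1}\\
\fb_i[u]\ceq\|\nabla h_i\|^2_{R_i}-\|\nabla\widehat h_i\|^2_{G_i}=\|\nabla h_i\|^2_{D_i}+\|\nabla(h_i-\widehat h_i)\|^2_{G_i}\le2(d_i/r_i)^n\|\nabla u\|^2_{R_i},\label{l1:2}\\
|h_i-c_i|+|\widehat h_i-c_i|\le Cd_ir_i^{-n/2}\|\nabla u\|_{R_i}\quad\text{a.e. on }\partial D_i.\label{l1:3}
\end{gather}
\end{lemma}

\begin{proof}
We drop the index $i$ and assume, by scaling, that $R=\B(1,0)$. The test function $\min\{1,2-2|x|\}$ in \eqref{omega} gives \eqref{l1:1}.

The equality in \eqref{l1:2} holds because $h-\widehat h\in Z$. Next, $\|\nabla\widehat h\|_G^2$ is at least the minimal Dirichlet integral over the shell $d<|x|<1$ among functions equal to $h$ on $\partial R$. This minimum and $\|\nabla h\|_R^2$ are both diagonal in the spherical harmonics. A normalized harmonic of degree $l\ge1$ contributes $l$ to $\|\nabla h\|_R^2$. With $q=d^{2l+n-2}\le d^n$, the radial part of the minimizer is proportional to $|x|^l+\frac{lq}{l+n-2}|x|^{2-n-l}$. Its contribution to the minimum is therefore
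\[
l\,\frac{1-q}{1+\frac{lq}{l+n-2}}\ge l(1-2d^n).
\]
Since $\|\nabla h\|_R\le\|\nabla u\|_R$, we get \eqref{l1:2}.

For \eqref{l1:3} we may assume that $u$ is real. The interior gradient estimate gives $|h-c|\le Cd\|\nabla u\|_R$ for $|x|\le3d/2$. In the shell, both $\nabla h$ and $\nabla\widehat h$ are orthogonal to the gradients of radial functions, and $\widehat h-h$ vanishes on $\partial R$. So the harmonic function $\widehat h-h$ has zero spherical means there. The mean value property, the Poincar\'e inequality in $d<|x|<2d$, and \eqref{l1:2} yield
\[
\max_{|x|=3d/2}|\widehat h-h|\le Cd^{1-n/2}\|\nabla(\widehat h-h)\|_G\le C_1d\|\nabla u\|_R .
\]
Thus $m\ceq\max_{|x|=3d/2}|\widehat h-c|\le Cd\|\nabla u\|_R$. Let $z=(\pm(\widehat h-c)-m)_+$ for $|x|<3d/2$, and $z=0$ elsewhere in $G$. Then $z\in Z$ and $\|\nabla z\|^2_G=\pm(\nabla\widehat h,\nabla z)_G=0$. Hence $z=0$, and $|\widehat h-c|\le m$ on $\partial D$.
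\end{proof}

The spaces $H_0^1(R_i)$ and $Z_i$, normed by their Dirichlet integrals, are separable and infinite-dimensional. We fix arbitrary unitary maps $V_i:H^1_0(R_i)\to Z_i$. Let $\HS_0\supset C_c^\infty(\Omega)$ be the set of $u\in\HS$ vanishing on all but finitely many $R_i$. For $u\in\HS_0$ we define
\[
\II u\ceq\widehat h_i+V_iw_i\ \text{ in }G_i,\qquad\II u\ceq u\ \text{ in }\Omega\setminus\textstyle\bigcup_iR_i .
\]
Every element of $Z_i$ extends to an element of $H_0^1(R_i)$, and $V_i$ is onto. Hence $\II\HS_0=\J\e\HS_0$, and this set is dense in $\HS\e$. With $\fb\ceq\sum_i\fb_i$, we get from \eqref{l1:2} and $\theta\e\le1/4$:
\begin{equation}\label{energy}
\fa\e[\II u]=\fa[u]-\fb[u],\qquad0\le\fb[u]\le2\|\theta\e^{1/2}\nabla u\|^2_\Omega\le\tfrac12\fa[u].
\end{equation}

\begin{lemma}\label{lemma2}
For $u\in\HS_0$ and $w\in\Pi\HS$ one has
\begin{gather}
\big|\fm\e[u]^{1/2}-\fw[u]^{1/2}\big|^2+\fm\e[(\II-\J\e)u]\le C\omega\e\fa[u],\qquad\fw[w]\le C\omega\e\fa[w],\label{l2:1}\\
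\|(\II-\J\e)u\|^2_{\HS\e}\le C(1+\omega\e)(\fb[u]+\fa[\Pi u]).\label{l2:2}
\end{gather}
Moreover, there is a linear map $L:\HS_0\to\Pi\HS$ such that
\begin{gather}
\fa[Lu]\le C\omega\e(\fw[u]+\omega\e\fa[u]),\label{l2:3}\\
\big|\fm\e[\II u]-\fw[u]-2\re\fa[Lu,u]\big|\le C\big(\omega\e\fa[u]+\|\tau\e u\|_\Omega\,\fa[u]^{1/2}\big).\label{l2:4}
\end{gather}
\end{lemma}

\begin{proof}
Let $W_i=s_i/\vol(R_i)$. By \eqref{l1:1}, $W_ir_i^2\le C\omega_i$, and the bound for $\fw[w]$ follows from the Friedrichs inequality. As $c_i$ is the mean of $h_i$, we also have $\|u-c_i\|_{R_i}\le Cr_i\|\nabla u\|_{R_i}$. Together with \eqref{l1:3} and \eqref{omega}, this gives
\begin{equation}\label{l2:5}
W_i\|u-c_i\|^2_{R_i}+\|u-c_i\|^2_{\partial D_i}+\|\II u-c_i\|^2_{\partial D_i}\le C\omega_i\|\nabla u\|^2_{R_i}.
\end{equation}
Since $W_i\|c_i\|^2_{R_i}=\|c_i\|^2_{\partial D_i}=s_i|c_i|^2$, the triangle inequality yields \eqref{l2:1} and
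\begin{equation}\label{l2:6}
\sum_is_i|c_i|^2\le C(\fw[u]+\omega\e\fa[u]).
\end{equation}
In $G_i$ we have $(\II-\J\e)u=(\widehat h_i-h_i)+V_iw_i-w_i\in Z_i$. So \eqref{l2:2} follows from \eqref{l1:2} and \eqref{omega}.

Define $\chi_i\in H_0^1(R_i)$ by
\[
(\nabla\chi_i,\nabla w)_{R_i}=\int_{\partial D_i}\overline{V_iw}\dd s-W_i\int_{R_i}\overline w\dd x,\qquad\forall w\in H^1_0(R_i).
\]
The right-hand side is at most $C(s_i\omega_i)^{1/2}\|\nabla w\|_{R_i}$ in modulus, so $\|\nabla\chi_i\|^2_{R_i}\le Cs_i\omega_i$. We put $Lu\ceq\sum_ic_i\chi_i$. Then \eqref{l2:3} follows from \eqref{l2:6}.

Now expand the squares around $c_i$. Using \eqref{l2:5}, $\int_{R_i}(h_i-c_i)\dd x=0$ and $\nabla\chi_i\perp\nabla h_i$, we get
\[
\|\II u\|^2_{\partial D_i}-W_i\|u\|^2_{R_i}=2\re\Big(c_i(\nabla\chi_i,\nabla u)_{R_i}+c_i\int_{\partial D_i}\overline{(\widehat h_i-c_i)}\dd s\Big)+O\big(\omega_i\|\nabla u\|^2_{R_i}\big).
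\]
By \eqref{l1:3} and $|c_i|\le Cr_i^{-n/2}(\|u\|_{R_i}+r_i\|\nabla u\|_{R_i})$, the term with the surface integral is bounded by $C\big(W_id_i\|u\|_{R_i}\|\nabla u\|_{R_i}+\omega_i\|\nabla u\|^2_{R_i}\big)$. Summation over $i$ gives \eqref{l2:4}.
\end{proof}

\begin{lemma}\label{lemma3}
Let $\phi\in L^\infty(\Omega)\cap H^1_{\rm loc}(\Omega)$ be real, and let $\|\phi\|_{L^\infty}+\|W\e-Q+\Delta\phi\|_\MM\le\delta$. Then, for $u\in C_c^\infty(\Omega)$,
\begin{gather}
\|\phi u\|^2_\HS\le C\delta\big(\fm[u]+\delta\|u\|_\HS^2\big),\label{l3:1}\\
|\fw[u]-\fm[u]|\le\tfrac12\fm[u]+C\delta\|u\|^2_\HS,\label{l3:2}\\
\big|\fw[u]-\fm[u]-2\re\fa[\phi u,u]\big|\le3\delta\|u\|^2_\HS.\label{l3:3}
\end{gather}
\end{lemma}

\begin{proof}
Let $\|u\|_\HS=1$ and $y\ceq\|u\nabla\phi\|_\Omega<\infty$. Then $\phi u\in\HS$ and $\|\phi u\|_\HS\le\delta+y$. The norm of a Hermitian form is attained on the diagonal, so
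\begin{equation}\label{l3:4}
\Big|\fw[v,u]-\fm[v,u]-\int_\Omega\nabla\phi\cdot\nabla(v\overline u)\dd x\Big|\le\delta\|v\|_\HS
\end{equation}
for $v\in C_c^\infty(\Omega)$, and by density for all $v\in\HS$. Take $v=u$. Since
\[
\int_\Omega\nabla\phi\cdot\nabla|u|^2\dd x=2\re\fa[\phi u,u]-2\int_\Omega\phi|\nabla u|^2\dd x,
\]
we get \eqref{l3:3}. We also get $|\fw[u]-\fm[u]|\le\delta+2y$. Taking now $v=\phi u$ in \eqref{l3:4}, we obtain
\begin{align*}
y^2&=\int_\Omega\nabla\phi\cdot\nabla(\phi|u|^2)\dd x-\int_\Omega\phi\nabla\phi\cdot\nabla|u|^2\dd x\\
&\le\delta(\fw[u]+\fm[u])+\delta(\delta+y)+2\delta y\le2\delta\,\fm[u]+2\delta^2+5\delta y .
\end{align*}
Hence $y^2\le4\delta\,\fm[u]+29\delta^2$, which implies \eqref{l3:1} and \eqref{l3:2}.
\end{proof}

The next lemma is the source of the improved rate. It describes perturbations of size $\delta^{1/2}$ which move the unitary orbit of an operator only by $O(\delta)$.

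\begin{lemma}\label{lemma4}
Let $\Res$, $\Res'$ be bounded self-adjoint operators in Hilbert spaces $\HS$, $\HS'$, with $0\le\Res\le\Id$. Let $\II:\HS\to\HS'$ be bounded with dense range, and put $X\ceq\II^*\Res'\II-\Res$. Assume that for some $\Lambda\ge1$, $\delta>0$ and bounded operators $B,M$ in $\HS$,
\begin{gather}
\II^*\II=\Id-B+X,\qquad0\le B\le\tfrac12\Id,\qquad\|B^{1/2}\Res^{1/2}\|^2\le\Lambda\delta,\label{l4:1}\\
\|X-M-M^*\|\le\Lambda\delta,\qquad\|(\Res+\delta)^{1/2}M(\Res+\delta)^{-1/2}\|\le\Lambda\delta.\label{l4:2}
\end{gather}
If $\delta$ is small enough in terms of $\Lambda$, then there is a unitary $\U:\HS\to\HS'$ with
\[
\|\Res'\U-\U\Res\|\le C(\Lambda)\delta,\qquad\|(\U-\II)\Res^{1/2}\|\le C(\Lambda)\delta^{1/2}.
\]
\end{lemma}

\begin{proof}
Below $O(\cdot)$ refers to the operator norm, with constants depending on $\Lambda$. Put
\[
A\ceq\Res+4\Lambda^2\delta,\qquad N\ceq MA^{-1/2},\qquad S\ceq A^{1/2}+N.
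\]
By \eqref{l4:2}, $\|(\Res+\delta)^{1/2}N\|\le\Lambda\delta$. Consequently,
\[
\|N\|\le\Lambda\delta^{1/2},\qquad A^{1/2}N=O(\delta),\qquad\|NA^{-1/2}\|\le\tfrac12 .
\]
So $S=(\Id+NA^{-1/2})A^{1/2}$ is invertible, and
\begin{equation}\label{l4:3}
\begin{aligned}
SS^*&=A+M+M^*+NN^*=\II^*\Res'\II+O(\delta),\\
S^*S&=A+A^{1/2}N+N^*A^{1/2}+N^*N=\Res+O(\delta).
\end{aligned}
\end{equation}
Both $M=NA^{1/2}$ and $X$ are $O(\delta^{1/2})$. For small $\delta$ we thus have $\frac14\le\II^*\II\le\frac54$, and $\II$ is an isomorphism.

Let $Y\ceq X-B=\II^*\II-\Id$. We have $S^*M=(A^{1/2}N+N^*N)A^{1/2}=O(\delta)$, whence $S^*XS=O(\delta)$. Also $S=\Res^{1/2}+O(\delta^{1/2})$, so $B^{1/2}S=O(\delta^{1/2})$ by \eqref{l4:1}. Therefore
\begin{equation}\label{l4:4}
YS=O(\delta^{1/2}),\qquad S^*YS=O(\delta).
\end{equation}
Consider the invertible operator $T\ceq(\II^*)^{-1}S=\II(\Id+Y)^{-1}S$. From \eqref{l4:3}, \eqref{l4:4} and the identity $(\Id+Y)^{-1}=\Id-Y+Y(\Id+Y)^{-1}Y$ we get
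\[
TT^*=\Res'+O(\delta),\qquad T^*T=S^*(\Id+Y)^{-1}S=\Res+O(\delta).
\]
In the polar decomposition $T=\U|T|$ the operator $\U$ is unitary, and $TT^*\U=\U T^*T$. This proves the first estimate.

For non-negative operators $\|P^{1/2}-P_1^{1/2}\|\le\|P-P_1\|^{1/2}$, so $|T|=\Res^{1/2}+O(\delta^{1/2})$. On the other hand, $T=\II S-\II(\Id+Y)^{-1}YS=\II\Res^{1/2}+O(\delta^{1/2})$. The second estimate follows.
\end{proof}

For regular perforations the function $\phi$ is supplied by the following lemma.

\begin{lemma}\label{lemma5}
Assume \eqref{reg1} and \eqref{reg2}. Let $\mathbf b$ be a real vector field vanishing outside the cells, with
\[
\int_{\Gamma_i}\mathbf b\dd x=s_i(x_i-y_i),\qquad|\mathbf b|\le CQ_ir_i\ \text{ in }\Gamma_i .
\]
Then there is a real $\phi\in L^\infty(\Omega)\cap H^1_{\rm loc}(\Omega)$ such that
\begin{equation}\label{l5}
W\e-Q\e+\Delta\phi=\phi-\dv\mathbf b\ \text{ in }\Omega,\qquad\|\phi\|_{L^\infty}\le C\big(d\e\zeta\e+\|\theta\e\|_{[2p]}\big).
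\end{equation}
\end{lemma}

\begin{proof}
Let $\G$ be the kernel of $(1-\Delta)^{-1}$ in $\R^n$. It is radial, and $|\nabla^j\G(z)|\le C|z|^{2-n-j}\exp(-|z|/2)$ for $j=1,2$. Put
\[
g_i\ceq(W\e-Q\e)\one_{\Gamma_i},\qquad\phi_i\ceq\G*\big(g_i+\dv(\mathbf b\one_{\Gamma_i})\big).
\]
Then $|g_i|\le CQ_i$, $\int g_i\dd y=0$ and $\int yg_i(y)\dd y=s_i(x_i-y_i)$. We claim that
\begin{equation}\label{l5:1}
|\phi_i(x)|\le CQ_ir_i^2\int_{R_i}\frac{\exp(-|x-y|/2)}{(r_i+|x-y|)^{n}}\dd y .
\end{equation}
The distribution $g_i+\dv(\mathbf b\one_{\Gamma_i})$ annihilates affine functions. So for $|x-x_i|\ge2C_\Gamma r_i$ the claim follows from Taylor's formula for $\G(x-\cdot)$ and $\nabla\G(x-\cdot)$ at $x_i$. For the other $x$, we subtract from $\G$ its value $\G_0$ on the sphere $|z|=3C_\Gamma r_i$ and get
\[
|\phi_i(x)|\le CQ_i\int_{|z|<3C_\Gamma r_i}\big(|\G-\G_0|+r_i|\nabla\G|\big)\dd z\le C_1Q_ir_i^2 .
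\]
This proves \eqref{l5:1}.

By \eqref{reg2}, $Q_ir_i^2\le Cd_i(d_i/r_i)^{n-2}\le Cr_i$. Let $\ell\in(0,1)$. In \eqref{l5:1} we use the second bound where $|x-y|<\ell$, and the first one elsewhere. This gives
\[
\sum_i|\phi_i(x)|\le C\int_{|z|<\ell}|z|^{1-n}\dd z+Cd\e\int_{|z|>\ell}\theta\e(x+z)^{1-2/n}\,\frac{\exp(-|z|/2)}{|z|^n}\dd z,
\]
where $\theta\e^0=1$. The first term is $O(\ell)$. If $n=2$, we take $\ell=d\e$ and obtain the bound $Cd\e\zeta\e$. If $n\ge3$, then $2p=n$ and we take $\ell=d\e+\|\theta\e\|_{[n]}$. By H\"older's inequality, a shell $t<|z|<2t$ with $\ell\le t\le1$ contributes at most $C(\ell/t)^{1-2/n}$ to the last integral. Summing over dyadic $t$, and using $\theta\e\le1$ for $|z|>1$, we see that this integral is bounded.

Thus $\phi\ceq\sum_i\phi_i$ obeys the estimate in \eqref{l5}. The cells are locally finite in $\Omega$, so the equation follows by dominated convergence. It shows that $\Delta\phi\in H^{-1}_{\rm loc}(\Omega)$, whence $\phi\in H^1_{\rm loc}(\Omega)$.
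\end{proof}

The last lemma is needed because $\Id-\Res$ may fail to be invertible when $\Omega$ is unbounded.

\begin{lemma}\label{lemma6}
Let $\NN$ be the operator in $\HS$ associated with the form $\fn\ceq\fm\e-\fm$. Then $\|\NN\|\le C\|\NN(\Id-\Res)\|$.
\end{lemma}

\begin{proof}
Choose a real $\rho\in C_c^\infty(\R^n)$ whose translates $\rho_k=\rho(\cdot-k)$, $k\in\Z^n$, satisfy $\sum_k\rho_k^2=1$. Let $\widetilde\rho\in C_c^\infty(\R^n)$ equal $1$ near $\supp\rho$, and let $\widetilde\rho_k$ be its translates.

Let $j\in\N$, $\|v\|_\HS=1$ and $h=\Res^jv$. Then $\fa[h]=((\Id-\Res)\Res^{2j}v,v)_\HS\le1/j$. The integral of $|h|^2$ over any hyperplane is at most $2\|h\|_\Omega\|\nabla h\|_\Omega$. Hence $\|\widetilde\rho_kh\|_\HS\le Cj^{-1/4}$. For $g=\rho_ku$ with $u\in\HS$ we have $(\Res^jg,v)_\HS=(g,\widetilde\rho_kh)_\HS$, so $\|\Res^jg\|_\HS\le Cj^{-1/4}\|g\|_\HS$. Writing $g=(\Id-\Res)\sum_{l=0}^{j-1}\Res^lg+\Res^jg$, we obtain
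\[
\|\NN g\|_\HS\le\big(j\|\NN(\Id-\Res)\|+Cj^{-1/4}\|\NN\|\big)\|g\|_\HS .
\]
Since $\fn[u,v]=\sum_k\fn[\rho_ku,\rho_kv]$ and $\sum_k\|\rho_ku\|^2_\HS\le C\|u\|^2_\HS$, it follows that
\[
\|\NN\|\le Cj\|\NN(\Id-\Res)\|+Cj^{-1/4}\|\NN\|.
\]
It remains to fix a large $j$.
\end{proof}

\section{Proof of the main results\label{sec4}}

\subsection{Proof of Theorem~\ref{th1}}

(i) Put $\delta=2\delta\e$ and choose $\phi$ as in Lemma~\ref{lemma3}. By \eqref{l3:2} and Fatou's lemma, $\fw$ is bounded on $\HS$. By \eqref{energy} and \eqref{l2:1}, $\II$ then extends to a bounded operator $\HS\to\HS\e$ with dense range. The map $L$, the multiplication by $\phi$, and the estimates of Lemmas~\ref{lemma2} and~\ref{lemma3} extend to $\HS$ by continuity. For $w\in\Pi\HS$, \eqref{l3:2} and \eqref{l2:1} give $\fm[w]\le C\delta(\fa[w]+\fm[w])$. So, if $\delta_0$ is small,
\begin{equation}\label{local}
\fm[w]\le C\delta\,\fa[w],\qquad\|w\|^2_\HS\le2\fa[w],\qquad\forall w\in\Pi\HS .
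\end{equation}

We apply Lemma~\ref{lemma4} with $\Res'=\Res\e$, with $B$ the operator of the form $\fb$, and with
\[
Mu\ceq\phi u+Lu .
\]
Here $(Xu,u)_\HS=\fm\e[\II u]-\fm[u]$. Thus \eqref{l4:1} follows from \eqref{energy} and the definition of $\vartheta\e$. By \eqref{l3:1}, \eqref{l2:3}, \eqref{l3:2}, \eqref{local} and $\fm[\phi u]\le\delta^2\fm[u]$,
\begin{equation}\label{M}
\fm[Mu]+\delta\|Mu\|^2_\HS\le C\delta^2\big(\fm[u]+\delta\|u\|^2_\HS\big).
\end{equation}
This is the second condition in \eqref{l4:2}. Adding \eqref{l2:4} and \eqref{l3:3}, we get
\[
\big|(Xu,u)_\HS-2\re\fa[Mu,u]\big|\le C\delta\|u\|^2_\HS .
\]
By \eqref{M}, $|\fm[Mu,u]|\le C\delta\|u\|_\HS^2$, so $\fa[Mu,u]$ may be replaced here by $(Mu,u)_\HS$. This is the first condition in \eqref{l4:2}. Lemma~\ref{lemma4} now provides $\U\e$.

It remains to show that $\|(\II-\J\e)\Res^{1/2}\|\le C\delta^{1/2}$. Let $f\in\HS$, $u=\Res f$ and $w=\Pi u$. By the definition of $\Res$,
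\begin{equation}\label{Piu}
\fa[w]=\fa[u,w]=\fm[f-u,w].
\end{equation}
Since $\fm[f-u]\le\fm[f]$, \eqref{local} gives $\fa[w]\le C\delta\,\fm[f]=C\delta\|\Res^{1/2}f\|^2_\HS$. The same bound holds for $\fb[u]$ by \eqref{l4:1}. Hence, by \eqref{l2:2},
\[
\|(\II-\J\e)\Res f\|_{\HS\e}\le C\delta^{1/2}\|\Res^{1/2}f\|_\HS .
\]
The range of $\Res^{1/2}$ is dense in $(\ker\Res^{1/2})^\perp$, so (i) follows.

\smallskip
(ii) Put $\gamma\ceq\|W\e-Q\|_\MM+\omega\e^{1/2}$. The first paragraph above applies with $\phi=0$ and $\delta=\|W\e-Q\|_\MM+\omega\e$. By \eqref{l2:1}, $\|X\|\le C\gamma$. So for small $\delta_0$ we have $\II^*\II=\Id-B+X\ge1/4$, and $\II$ is an isomorphism. The identity $\II^*(\Res\e\II-\II\Res)=X(\Id-\Res)+B\Res$ and \eqref{energy} give
\[
\|\Res\e\II-\II\Res\|\le C\big(\gamma+\|\theta\e^{1/2}\nabla\Res\|\big).
\]
We now replace $\II$ by $\J\e$. Since $\|\Res\e v\|^2_{\HS\e}\le\fm\e[v]$, \eqref{l2:1} yields $\|\Res\e(\II-\J\e)\|\le C\gamma$. Replacing $\fm$ by $\fw$ in \eqref{Piu}, and using \eqref{l2:1} and \eqref{local}, we find $\fa[\Pi\Res f]^{1/2}\le C\gamma\|f\|_\HS$. By \eqref{l2:2} and \eqref{energy}, $\|(\II-\J\e)\Res\|\le C(\gamma+\|\theta\e^{1/2}\nabla\Res\|)$. The three bounds together give (ii).\qed

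\subsection{Proof of Theorem~\ref{th2}}

Let $\mathbf b\ceq\sum_iQ_i(x_i-y_i)\one_{\Gamma_i}$. By \eqref{reg1} and \eqref{reg2}, $Q_ir_i\asymp(d_i/r_i)^{n-1}\le1$. Hence
\begin{equation}\label{pointwise}
\tau\e\asymp\theta\e\le C\min\{1,d\e Q\e\},\qquad|\mathbf b|\le C\min\{1,e\e Q\e\}.
\end{equation}
By \eqref{Sob}, $\|\dv\mathbf b\|_\MM\le C\|\mathbf b\|_{[2p]}$. So Lemma~\ref{lemma5} gives
\begin{equation}\label{eta:est}
\eta\e\le\widehat\kappa\e+C\big(d\e\zeta\e+\|\theta\e\|_{[2p]}+\|\mathbf b\|_{[2p]}\big).
\end{equation}
Recall also that $\omega\e\le Cd\e\zeta\e$.

\smallskip
(i) In case (a), \eqref{pointwise} gives $\theta\e+\tau\e\le Cd\e$ and $|\mathbf b|\le Ce\e$. Thus $\vartheta\e\le Cd\e$, and the claim follows from \eqref{eta:est}.

\smallskip
(ii) For $t>0$ we have $\min\{1,tQ\e\}\le tQ+(t|Q\e-Q|)^{1/2}$. Therefore
\[
\|\min\{1,tQ\e\}\|_{[2p]}\le Ct+(t\kappa\e)^{1/2}\le C_1(t+\kappa\e).
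\]
By \eqref{pointwise}, the $[2p]$-norms of $\theta\e$, $\tau\e$ and $\mathbf b$ are $O(\kappa\e+e\e+d\e)$. In view of \eqref{eta:est} and \eqref{Sob}, only the first term of $\vartheta\e$ remains to be estimated.

The function $u=\Res f$ solves $-\Delta u=Q(f-u)$, and $\|Q(f-u)\|_\Omega\le C\|f\|_\HS$ by \eqref{Sob}. In case (b), elliptic regularity \cite{Br61} gives, as in \cite{KT26}, $\|u\|_{H^2(\Omega)}\le C\|f\|_\HS$. Extending $\nabla u$ to an element of $H^1(\R^n)$ and using \eqref{Sob}, we get
\begin{equation}\label{H2}
\|\theta\e\nabla\Res\|\le C\|\theta\e\|_{[2p]},\qquad\|\theta\e^{1/2}\nabla\Res\|^2\le C\|\theta\e\|_{[p]}.
\end{equation}
Let $\Theta$ be the operator in $\HS$ of the form $\int\theta\e|\nabla u|^2\dd x$. The operators $\Res^{1/2}\Theta\Res^{1/2}$ and $\Theta\Res$ have the same spectral radius, so
\[
\|\theta\e^{1/2}\nabla\Res^{1/2}\|^2=\|\Res^{1/2}\Theta\Res^{1/2}\|\le\|\Theta\Res\|\le\|\theta\e\nabla\Res\|\le C\|\theta\e\|_{[2p]}.
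\]
This proves the first inequality in (ii). The second one follows from \eqref{compare}.

\smallskip
(iii) Here (a) holds, so we only need to estimate $\eta\e$. Note that $r\e^2\le Cd\e$ by \eqref{compare}. Up to a null set, $T\e\ceq\Omega\setminus\bigcup_i\Gamma_i$ lies within the distance $Cr\e$ of $\partial\Omega$. Hence
\begin{equation}\label{layer}
\|u\|_{T\e}\le Cr\e\|u\|_\HS,\qquad\forall u\in\HS .
\end{equation}
On each cell, $Q\e-Q$ is $O(r\e)$ and has zero mean. The Poincar\'e inequality on convex sets \cite{Be03} and \eqref{layer} therefore give $\widehat\kappa\e\le Cr\e^2$.

The function $\psi\ceq\frac12\dist(\cdot,\mathcal P\e)^2$ is Lipschitz, and $\nabla\psi=x-x_i$ in $\Gamma_i$. So we may apply Lemma~\ref{lemma5} to the field
\[
\mathbf b\ceq-Q\e\nabla\psi=-\nabla(Q\psi)+\mathbf c,\qquad\mathbf c\ceq\psi\nabla Q+(Q-Q\e)\nabla\psi .
\]
We obtain $\phi$ with $\|\phi\|_{L^\infty}\le Cd\e\zeta\e$ and
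\[
W\e-Q+\Delta(\phi-Q\psi)=(Q\e-Q)+\phi-\dv\mathbf c .
\]
The field $\mathbf c$ is $O(r\e^2)$ in the cells and $O(r\e)$ in $T\e$. By \eqref{layer}, $\|\dv\mathbf c\|_\MM\le Cr\e^2$. As $Q\psi=O(r\e^2)$, we conclude that $\eta\e\le Cd\e\zeta\e$.\qed

\subsection{Proof of Theorem~\ref{th3}}

We first prove \eqref{th3:1}. By \eqref{Sob} and \eqref{reg3}, $\|Q\e^{1/2}u\|_\Omega\le C\|u\|_\HS$. Comparing $u$ with its mean over each cell, and using the Poincar\'e inequality and \eqref{l1:1}, we get
\[
\big|\|Q\e^{1/2}u\|_\Omega-\fw[u]^{1/2}\big|\le C(\omega\e\fa[u])^{1/2}.
\]
Together with \eqref{l2:1}, this yields
\begin{equation}\label{norms}
\|\J\e\|\le C,\qquad\big|\|W\e-Q\|_\MM-\widehat\kappa\e\big|+\big|\|\NN\|-\widehat\kappa\e\big|\le C(d\e\zeta\e)^{1/2}.
\end{equation}
Moreover, $\|\theta\e^{1/2}\nabla\Res\|^2\le Cd\e$. In case (a) this follows from \eqref{pointwise}, and in case (b) from \eqref{pointwise}, \eqref{H2} and \eqref{reg3}. So Theorem~\ref{th1}(ii) gives the upper bound in \eqref{th3:1} if its smallness condition holds. If it fails, the bound follows from $E\e\le2\|\J\e\|$.

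For the lower bound, let $f,v\in\HS$ and $u=\Res f$. As in \cite[Section~4.2]{KT26}, the definitions of the resolvents give
\begin{equation}\label{identity}
\big((\Res\e\J\e-\J\e\Res)f,\J\e v\big)_{\HS\e}=\fn[(\Id-\Res)f,v]+\sum_i(\nabla u,\nabla v)_{D_i}.
\end{equation}
By \eqref{Piu}, \eqref{Sob} and the Friedrichs inequality, $\fa[\Pi u]\le Cr\e^2\|f\|^2_\HS$. Hence, by \eqref{l1:2}, \eqref{energy} and \eqref{compare},
\[
\sum_i\|\nabla u\|^2_{D_i}\le2\fb[u]+2\fa[\Pi u]\le Cd\e\|f\|^2_\HS .
\]
Thus $\|\NN(\Id-\Res)\|\le C(E\e+d\e^{1/2})$. Lemma~\ref{lemma6} and \eqref{norms} complete the proof of \eqref{th3:1}.

\smallskip
Now assume \eqref{unif}. For small $\eps$ the cells contained in $K$ have total volume at least $\frac12\vol(K)$. By \eqref{reg3} and Chebyshev's inequality, there is $C_0$ such that those of them with $Q_i\le C_0$ have total volume at least $\frac14\vol(K)$. Let $I\e$ be the set of their indices. Then
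\[
\sum_{i\in I\e}s_i\asymp1,\qquad\#I\e\asymp d\e^{1-n},\qquad d_i/r_i\asymp d\e^{1/n}\ \text{ for }i\in I\e .
\]
For $i\in I\e$, let $\psi_i$ equal $1$ in $B_i$, vanish outside $\B(\sqrt{d_ir_i},x_i)$, and be harmonic in between. The formula for the capacity of a spherical shell gives
\begin{equation}\label{psi}
\fa[\psi_i]\le Cs_i/(d\e\zeta\e),\qquad\fm\e[\psi_i]=s_i .
\end{equation}
The function $\Psi\e\ceq\sum_{i\in I\e}\psi_i$ is constant on each hole, $0\le\Psi\e\le\one_K$, and $\vol(\supp\Psi\e)\le Cd\e^{1/2}\to0$. So, for every fixed real $g\in\HS$ which is continuous and positive on $\overline K$, and for small $\eps$,
\begin{equation}\label{Psi}
\fa[\Psi\e]\le C/(d\e\zeta\e),\qquad\fm\e[\Psi\e]+\fm[\Psi\e]\le C,\qquad\fn[g,\Psi\e]\ge c(g)>0 .
\end{equation}

Fix such a $g$. By \eqref{norms} and \eqref{Psi}, the functionals $\fn[\cdot,\Psi\e]$ are bounded on $\HS$ uniformly in $\eps$. The operator $\Id-\Res$ is injective, so its range is dense. We can therefore choose $f$, independent of $\eps$, with $(\Id-\Res)f$ so close to $g$ that $|\fn[(\Id-\Res)f,\Psi\e]|\ge c(g)/2$. For $v=\Psi\e$ the last sum in \eqref{identity} vanishes, and $\|\J\e\Psi\e\|_{\HS\e}\le C(d\e\zeta\e)^{-1/2}$. Hence $E\e\ge c(d\e\zeta\e)^{1/2}$. Together with \eqref{th3:1}, this gives \eqref{th3:2}.

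Finally, let $\Omega$ be bounded and $k=\#I\e$. The functions $\psi_i$ have disjoint supports, so \eqref{psi} and the max-min principle give $\mu_{k,\eps}\ge cd\e\zeta\e$. On the other hand, for bounded $\Omega$ and $Q\in L^q(\Omega)$ with $q>n/2$, the Birman--Solomyak estimate \cite{BS80} states that $\mu_j\le Cj^{-2/n}$ for all $j$. We apply it with $q=2p$ and get $\mu_k\le Cd\e^{2-2/n}=o(d\e\zeta\e)$. This proves the second inequality in \eqref{th3:3}. The first one is a consequence of the max-min principle.\qed

\subsection{Proof of Theorem~\ref{th4}}

We have $d_i\asymp l_i^{n/(n-1)}$ and $|x_i-y_i|\le t\e l_i/4$. So for small $\eps$ the perforation is regular and satisfies (a) and \eqref{unif}. The estimate \eqref{layer} holds here as well, whence $\widehat\kappa\e\le\alpha\e+C\eps^2$. Since $\eps^2=o(d\e\zeta\e)$, the upper bounds follow from Theorem~\ref{th2}(i) and Corollary~\ref{cor}. The Hausdorff distance is at least $\mu_{1,\eps}-\mu_1$, so it remains to bound this difference from below.

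The function $u$ is smooth in $\overline\Omega$, and Taylor's formula gives
\[
\int_{\partial D_i}u^2\dd s=(1+\alpha\e)\Big(\int_{\Gamma_i}u^2\dd x+t\e l_i^{n+1}\big(\xi\cdot\nabla(u^2)\big)(y_i)\Big)+O(\eps^2l_i^n).
\]
Here $\xi\cdot\nabla(u^2)$ is non-negative and not identically zero, and $u=O(\eps)$ a.e.\ outside the cells. Summing over $i$, we obtain
\[
\fn[u]\ge c(\alpha\e+t\e\eps)-C\eps^2 .
\]
Let $v=u+\sigma\Psi\e$, where $\sigma=c_1d\e\zeta\e$ with a small $c_1>0$. Using $\fa\e\le\fa$, the equation $\fa[u,\cdot]=\lambda_1\fm[u,\cdot]$, and \eqref{Psi} with $g=u$, we get
\[
\lambda_1\fm\e[v]-\fa\e[v]\ge\lambda_1\fn[u]+2\sigma\lambda_1\fn[u,\Psi\e]-\sigma^2\fa[\Psi\e]\ge c(\alpha\e+t\e\eps+d\e\zeta\e).
\]
The left-hand side equals $\mu_1^{-1}\big(\fm\e[v]-\mu_1\|\J\e v\|^2_{\HS\e}\big)$, and $\|\J\e v\|_{\HS\e}\le C$. The required bound for $\mu_{1,\eps}-\mu_1$ follows.\qed

\subsection{Proof of Proposition~\ref{prop}}

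If $\omega\e\to0$, we apply Corollary~\ref{cor}. Otherwise, along a subsequence, there are indices $i=i(\eps)$ and functions $z\e\in Z_i$, extended by zero, with
\[
\fm\e[z\e]\ge c_0\|z\e\|^2_{\HS\e}>0,\qquad x_{i(\eps)}\to x_*\in\overline\Omega,
\]
where $c_0$ is independent of $\eps$. The operator $\Res$ is compact and has infinite rank. So there is $k$ with $\mu_{k+1}<\mu_k<c_0$; fix $\mu\in(\mu_{k+1},\mu_k)$. Since $n\ge2$, the space $C_c^\infty(\Omega\setminus\{x_*\})$ is dense in $\HS$. It therefore contains a $k$-dimensional subspace $F$ with $\fm[u]>\mu\|u\|^2_\HS$ for $0\ne u\in F$.

As $\eta\e\to0$, we have $W\e\to Q$ in the sense of distributions. As also $r\e\to0$, it follows that $\fm\e\to\fm$ on $F\times F$. For small $\eps$ we thus have $\fm\e[u]>\mu\|\J\e u\|^2_{\HS\e}$ for $0\ne u\in F$, and the support of $z\e$ is disjoint from those of the functions in $F$. The max-min principle, applied to the span of $\J\e F$ and $z\e$, gives $\mu_{k+1,\eps}\ge\mu>\mu_{k+1}$. Hence $\mu_{k+1,\eps}$ does not converge to $\mu_{k+1}$.\qed

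\end{document}
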